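\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ed}{\mathrm d}
\newcommand{\skp}[1]{\langle #1\rangle}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\Gh}{G^{\mathrm h}}
\newcommand{\Gc}{G^{\mathrm c}}
\DeclareMathOperator{\dv}{div}

\title{Evolution variational inequalities for the\\ Dirichlet-to-Neumann evolution\\[4pt]
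\large and for square roots of Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet-to-Neumann (DtN) evolution of every smooth bounded domain is a gradient flow of the boundary entropy in the sense of an evolution variational inequality (EVI). The distance is the one proposed by Heinze, Peletier and Schlichting, whose mobility is the harmonic extension. It is a geodesic distance on all probability measures, and no bounds on the densities are needed. We then give a general criterion that involves no curvature. If $A$ and $A^2-2\lambda A$ are both symmetric Markov generators, then $e^{-tA}$ is an $\EVI_\lambda$ flow of every convex entropy, each for an explicit distance. For DtN operators and finite Markov chains the criterion is also necessary, which determines the optimal $\lambda$. In particular, for $\alpha\le1/2$ and \emph{every} symmetric Markov generator $L$, the semigroup $e^{-tL^\alpha}$ is an $\EVI_0$ flow of the entropy. For every $\alpha>1/2$ this fails already on three points, whatever the distance.

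\medskip\noindent
\textbf{Keywords:} Dirichlet-to-Neumann operator $\cdot$ evolution variational inequality $\cdot$ geodesic convexity $\cdot$ nonlocal transport $\cdot$ subordination
\end{abstract}

\section{Introduction}

Three strands of work lead to the question studied here. The first is the metric theory of gradient flows \cite{JKO,AGS}. Its strongest notion of solution is the \emph{evolution variational inequality}. An EVI implies contraction and geodesic semiconvexity of the energy \cite{DS}, uniqueness of curves of maximal slope, and convergence of the minimizing movement scheme \cite{MS}. For a diffusion and its Wasserstein distance, the EVI is equivalent to a lower bound on the Ricci curvature \cite{vRS,AGS14}. It is therefore unavailable in general for rough coefficients.

\medskip
The second strand is the extension of this theory to jump processes. Maas, Mielke and Erbar built transport distances from the logarithmic mean \cite{Maas,Mielke,EM,Erbar}. For these, the EVI is known for finite chains, for translation-invariant kernels on $\R^d$, and for certain birth-and-death dynamics of point processes \cite{EHS}. For more general kernels in the continuum there is an energy-dissipation theory \cite{Warren} and a formal second-order calculus \cite{CDH}, but geodesic convexity has been missing; see also \cite[Section~4.3.5]{DGHH}.

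\medskip
The third strand is the \emph{Dirichlet-to-Neumann} operator. It generates a jump process on the boundary of a domain \cite{AtE}, and in general this process has no symmetries. Heinze, Peletier and Schlichting \cite{HPS} derived a non-quadratic entropic gradient structure for it, for densities between two fixed positive constants. They end with a formal Riemannian metric and two questions. Is the DtN evolution a curve of maximal slope for the induced distance? Does this quadratic structure arise as an EDP limit of a bulk--boundary diffusion?

We answer the first question affirmatively, in the stronger form of an EVI on all probability measures. For the bulk--boundary system of \cite{HPS} the answer to the second is negative. We also show that the EVI property extends far beyond smooth domains: for a suitable distance, it holds for the square root of every symmetric Markov generator.

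\medskip
\emph{A standing assumption.} Domains and their weights are $C^\infty$. This is more than is assumed on the weights in \cite{HPS}. The results on general Markov generators need no smoothness.

\subsection{The Dirichlet-to-Neumann semigroup as a metric gradient flow}\label{sec:setting}

Let $\Omega\subset\R^d$, $d\ge2$, be bounded, connected and smooth. Its boundary $\Gamma$ may be disconnected. Let $\pi\in C^\infty(\overline\Omega)$ and $\omega\in C^\infty(\Gamma)$ be positive. As in \cite{HPS}, these symbols also denote the corresponding measures. We normalize $\omega(\Gamma)=1$ and write $\skp{\cdot,\cdot}$ for the scalar product of $L^2(\omega)$.

Let $u=\cU f$ solve $\dv(\pi\nabla u)=0$ in $\Omega$ with $u=f$ on $\Gamma$. With the outer normal $n$ and $a=\pi/\omega$, the DtN operator is $Af=a\,\partial_n\cU f$. Equivalently,
\begin{equation}\label{eq:green}
\skp{Af,\zeta}=\int_\Omega\nabla\cU f\cdot\nabla\zeta\dd\pi
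\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
The DtN evolution is $P_t=e^{-tA}$. The entropy of a probability measure $f\omega$ is $\cH(f)=\int f\log f\dd\omega$, and $\cH=+\infty$ on measures without a density.

We write a variation of a smooth positive density $f$ as $-Aw$. Let $\xi_w$ solve the Neumann problem
\begin{equation}\label{eq:neumann}
\int_\Omega\cU f\;\nabla\xi_w\cdot\nabla\zeta\dd\pi=\skp{Aw,\zeta}
\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
The \emph{harmonic-extension tensor} is
\begin{equation}\label{eq:Gh}
\Gh_f(w,w')=\int_\Omega\cU f\;\nabla\xi_w\cdot\nabla\xi_{w'}\dd\pi .
\end{equation}
In the notation of \cite{HPS}, $\Gh_f(w,w)=\|(Aw)\omega\|^2_{\dot H^{-1/2}(\Gamma,\cU(f)\pi)}$. It is the least kinetic energy, with mobility $\cU f$, of a divergence-free interior flux that produces the given variation on $\Gamma$. The functional proposed in \cite[Section~5]{HPS} is
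\begin{equation}\label{eq:L}
\cL_T(f)=\cH(f_T)-\cH(f_0)+\frac12\int_0^T\Bigl(\Gh_{f_t}(w_t,w_t)+\skp{\log f_t,Af_t}\Bigr)\dd t,
\qquad \partial_tf_t=-Aw_t .
\end{equation}

\subsection{Main results}

Let $(X,\omega)$ be a standard Borel probability space. A \emph{Markov generator} is a non-negative self-adjoint operator $A$ on $L^2(\omega)$ such that $P_t=e^{-tA}$ preserves positivity and constants. Let $\cV=\bigcap_kD(A^k)$, with its Fr\'echet topology. Let $\cD$ be the set of probability densities in $\cV$ that are bounded and bounded away from zero, with bounds depending on the density. For the DtN operator, $\cD$ consists of all smooth positive probability densities.

A \emph{convex entropy} is a functional $\cE(f)=\int\Phi(f)\dd\omega$ with $\Phi\in C^\infty(0,\infty)$ and $\Phi''>0$. Distances on $\cD$ may take the value $+\infty$. We call $(P_t)$ an \emph{$\EVI_\lambda$ flow} of $\cE$ for a distance $W$ if its trajectories are $W$-continuous and
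\begin{equation}\label{eq:EVI}
\frac{e^{\lambda t}}2W^2(P_tf,g)-\frac12W^2(f,g)\le\int_0^te^{\lambda s}\bigl(\cE(g)-\cE(P_sf)\bigr)\dd s
\end{equation}
for all $t>0$ and all $f,g$ for which $W(f,g)$ and $\cE(g)$ are finite.

\begin{result}[EVI for the harmonic-extension distance]\label{res:1}
The length distance of $\Gh$ extends to a geodesic distance $W$ on $\cP(\Gamma)$ that induces the narrow topology. There is $\lambda\in\R$, depending only on $(\Omega,\pi,\omega)$, such that the DtN semigroup is an $\EVI_\lambda$ flow of $\cH$ on $(\cP(\Gamma),W)$. On smooth positive curves, $\cL_T$ is the De Giorgi functional of $(\cH,W)$.
\end{result}

This is Theorem~\ref{thm:h}. By \cite[Proposition~3.1, Theorem~3.2]{DS} it implies
\[
W(P_t\mu,P_t\nu)\le e^{-\lambda t}W(\mu,\nu),\qquad
\cH(\mu_s)\le(1-s)\cH(\mu_0)+s\cH(\mu_1)-\frac\lambda2s(1-s)W^2(\mu_0,\mu_1),
\]
the second along every geodesic. By \cite[Sections~4 and~5]{MS}, the DtN evolution is the only curve of maximal slope from a datum of finite entropy, and the minimizing movement scheme converges to it.

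The second result uses different distances, and its hypothesis is a single linear condition.

\begin{result}[The square criterion]\label{res:2}
Let $A$ be a Markov generator and $\lambda\in\R$. Consider the statements:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A^2-2\lambda A$ is a Markov generator.
\item For every convex entropy $\cE$ there is a distance on $\cD$ for which $e^{-tA}$ is an $\EVI_\lambda$ flow of $\cE$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, with the length distance of the explicit tensor \eqref{eq:Gc}. If $X$ is finite or $A$ is a DtN operator, then \textup{(b)} implies \textup{(a)}. For a DtN operator both statements hold exactly when
\begin{equation}\label{eq:lstar}
\lambda\le\lambda_*:=-\frac12\sup_{x\ne x'}\frac{N_2(x,x')}{N(x,x')},
\end{equation}
where $-N$ and $N_2$ are the kernels of $A$ and $A^2$ off the diagonal. The number $\lambda_*$ is finite.
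\end{result}

The proof occupies Section~\ref{sec:square}. For $\lambda=0$, condition (a) says that $A=\sqrt L$ for a Markov generator $L$. That is, $A$ is the DtN operator of $\partial_y^2-L$ on the half-cylinder $X\times(0,\infty)$.

\begin{result}[Convexity without curvature]\label{res:3}
Let $0<\alpha\le1/2$. For every Markov generator $L$, the semigroup $e^{-tL^\alpha}$ is an $\EVI_0$ flow of $\cH$. If $L$ is smoothing (Definition~\ref{def:smoothing}), this holds on all of $\cP(X)$, for a geodesic distance that induces the narrow topology.

Let $1/2<\alpha\le1$ and $\lambda\in\R$. Then there is a Markov generator $L$ on three points such that $e^{-tL^\alpha}$ is not an $\EVI_\lambda$ flow of $\cH$ for any distance.
\end{result}

This is Theorem~\ref{thm:powers}. Smoothing generators include all irreducible reversible finite chains. They include the operators $-\dv(M\nabla\,\cdot\,)$ on closed connected manifolds with measurable, bounded, uniformly elliptic symmetric $M$, by the De Giorgi--Nash theory. They also include the Laplacian of the Sierpi\'nski gasket \cite{BP}.

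\begin{remark}[Which distance]
The distances in Results~\ref{res:2} and~\ref{res:3} are in general not the logarithmic-mean distances of the jump kernel. We make no claim about entropic Ricci curvature in the sense of \cite{EM}.
\end{remark}

\section{From metric tensors to evolution variational inequalities}\label{sec:abstract}

In this section $A$ is any Markov generator and $\cE$ is a convex entropy. Its production is
\[
I(f)=\skp{\Phi'(f),Af}=-\frac{\ed}{\ed t}\Big|_{t=0}\cE(P_tf).
\]
For bilinear forms we abbreviate $G(w)=G(w,w)$.

\begin{definition}[Contracting tensors]\label{def:tensor}
A \emph{$\lambda$-contracting tensor} for $\cE$ is a family $(G_f)_{f\in\cD}$ of non-negative symmetric bilinear forms on $\cV$ such that $(f,w)\mapsto G_f(w)$ is Borel and
\begin{enumerate}[label=(G\arabic*)]
\item $G_f(w)\le(\max_{[c,C]}\Phi'')\,\skp{w,Aw}$ whenever $0<c\le f\le C$;
\item $G_f(f,w)=\skp{\Phi'(f),Aw}$;
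\item $G_{P_tf}(P_tw)\le e^{-2\lambda t}G_f(w)$ for all $t\ge0$.
\end{enumerate}
A \emph{path} is a pair $f\in C^1([0,1];\cV)$, $w\in C([0,1];\cV)$ with $\partial_sf_s+Aw_s=0$, where $f_s\in\cD$ with bounds uniform in $s$. Its length is $\int_0^1G_{f_s}(w_s)^{1/2}\dd s$. We let $W_G$ be the infimum of the lengths of paths with given end points.
\end{definition}

Paths can be reversed, reparametrized and concatenated. Hence $W_G$ is symmetric and satisfies the triangle inequality. That it separates points will be checked for each tensor. The next proof is the Eulerian argument of Otto--Westdickenberg and Daneri--Savar\'e \cite{OW,DS}.

\begin{proposition}[EVI for regular densities]\label{prop:EVI}
If $G$ is a $\lambda$-contracting tensor for $\cE$, then \eqref{eq:EVI} holds on $\cD$ with $W=W_G$, and
\begin{equation}\label{eq:speed}
W(f,P_tf)\le\int_0^tI(P_sf)^{1/2}\dd s .
\end{equation}
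\end{proposition}

\begin{proof}
A trajectory is a path with $w=f$, and $G_f(f)=I(f)$ by (G2). This gives \eqref{eq:speed}.

Let $(f_s,w_s)$ be a path from $g$ to $f$, with speed $v_s=G_{f_s}(w_s)^{1/2}$. The speed is bounded by (G1). Let $\sigma$ be an increasing $C^1$ diffeomorphism of $[0,1]$. Then
\[
\tilde f_s=P_{t\sigma(s)}f_s,\qquad \tilde w_s=P_{t\sigma(s)}w_s+t\sigma'(s)\tilde f_s
\]
is a path from $g$ to $P_tf$. By (G2), $\partial_s\cE(\tilde f)=-G_{\tilde f}(\tilde f,\tilde w)$. Expanding the square and using (G3), we find
\[
G_{\tilde f}(\tilde w)+2t\sigma'\,\partial_s\cE(\tilde f)
\le G_{\tilde f}(\tilde w-t\sigma'\tilde f)\le e^{-2\lambda t\sigma}v^2 .
\]
Divide by $\sigma'$, integrate, and use the Cauchy--Schwarz inequality:
\[
W^2(P_tf,g)+2t\bigl(\cE(P_tf)-\cE(g)\bigr)\le\int_0^1e^{-2\lambda t\sigma}\frac{v^2}{\sigma'}\dd s .
\]
Put $\ell=\int_0^1(v+\varepsilon)\dd s$. Let $\sigma'$ tend to $(v+\varepsilon)/\ell$ almost everywhere, with uniform positive upper and lower bounds. The limit of the right-hand side is at most $\ell^2\int_0^1e^{-2\lambda tr}\dd r$. Letting $\varepsilon\to0$ and minimizing over paths, we obtain
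\[
W^2(P_tf,g)+2t\bigl(\cE(P_tf)-\cE(g)\bigr)\le\bigl(1-\lambda t+O(t^2)\bigr)W^2(f,g).
\]
Apply this with $P_sf$ in place of $f$. It shows that the upper right derivative of the continuous function $s\mapsto\frac12e^{\lambda s}W^2(P_sf,g)$ is at most $e^{\lambda s}(\cE(g)-\cE(P_sf))$. Integration gives \eqref{eq:EVI}.
\end{proof}

We now pass from $\cD$ to all probability measures.

\begin{definition}[Smoothing generators]\label{def:smoothing}
Let $X$ be a compact metric space and let $\omega$ have full support. A Markov generator $A$ is \emph{smoothing} if $\ker A$ consists of the constants, $(P_t)$ is strongly continuous on $C(X)$, and $P_t$ has a continuous kernel $p_t$ for $t>0$, with $p_t\le Ct^{-\kappa}$ for $t\le1$ and some $C,\kappa$.
\end{definition}

In this case $P_t\mu=\int p_t(\cdot,x')\mu(\ed x')$ is a continuous density for all $\mu\in\cP(X)$ and $t>0$. It tends to $\mu$ narrowly as $t\to0$.

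\begin{proposition}[EVI for measures]\label{prop:completion}
Let $A$ be smoothing and let $G$ be a $\lambda$-contracting tensor for $\cH$. Then $W_G$ has a unique narrowly continuous extension $W$ to $\cP(X)\times\cP(X)$. If $W$ separates points, then it is a geodesic distance, it induces the narrow topology, and $(P_t)$ is an $\EVI_\lambda$ flow of $\cH$ on $(\cP(X),W)$.
\end{proposition}

\begin{proof}
For $f\in\cD$ and $t\le1$ we have $0\le\cH(P_tf)\le\log(Ct^{-\kappa})$. By \eqref{eq:speed} and the Cauchy--Schwarz inequality, $W_G^2(P_tf,P_{2t}f)\le t\,\cH(P_tf)$. Summation over dyadic times gives
\begin{equation}\label{eq:uniform}
W_G(f,P_tf)\le Ct^{1/4}\qquad\text{for all }f\in\cD,\ t\le1 .
\end{equation}

The operators $P_t$ are compact, so $A$ has a spectral gap. Affine segments in $\cD$ are therefore paths. Put $f^r=(1-r)f+r$, so that $f^r\ge r$. Apply (G1), with $\Phi''(s)=1/s$, to the three segments joining $f$, $f^r$, $g^r$ and $g$. This gives
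\begin{equation}\label{eq:segments}
W_G(f,g)\le Cr^{1/2}\bigl(\|f\|_2+\|g\|_2\bigr)+Cr^{-1/2}\|f-g\|_2\qquad(0<r<1).
\end{equation}
Suppose that $f_j,g_j\in\cD$ have the same narrow limit $\mu$. For $t>0$, both $P_tf_j$ and $P_tg_j$ tend uniformly to $P_t\mu$. So $W_G(P_tf_j,P_tg_j)\to0$ by \eqref{eq:segments}, and then $W_G(f_j,g_j)\to0$ by \eqref{eq:uniform}. Since $\cP(X)$ is compact, $W_G$ is uniformly continuous for the narrow topology. The set $\cD$ is dense, because it contains $(P_t\mu)^r$. This gives the extension.

Assume that $W$ separates points. The identity from the compact narrow topology to the $W$-topology is a continuous bijection, hence a homeomorphism. Cutting paths in two gives approximate midpoints in $\cD$. By compactness, any two measures have an exact midpoint, so $W$ is geodesic.

Finally let $\mu,\nu\in\cP(X)$ with $\cH(\nu)<\infty$. Put $f_j=(P_{1/j}\mu)^{1/j}$ and $g_j=(P_{1/j}\nu)^{1/j}$. Then $\cH(g_j)\le\cH(\nu)$ by Jensen's inequality. We pass to the limit in \eqref{eq:EVI} for $(f_j,g_j)$, using the lower semicontinuity of $\cH$ and Fatou's lemma.
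\end{proof}

All our negative results rest on the following standard consequence of the EVI; compare \cite{MS}. It holds for any distance.

\begin{lemma}[A necessary condition]\label{lem:necessary}
Let $(P_t)$ be an $\EVI_\lambda$ flow of $\cE$ on $\cD$ for a distance $W$, and let $f\in\cD$. Then $W(P_hf,f)/h\to I(f)^{1/2}$ as $h\downarrow0$, and $t\mapsto e^{2\lambda t}I(P_tf)$ is non-increasing. The latter means that $\cE(P_tf)$ is a convex function of $\tau=\int_0^te^{-2\lambda s}\dd s$.
\end{lemma}

\begin{proof}
We have $\cE(P_sf)=\cE(f)-sI(f)+o(s)$. Take $t=h$ in \eqref{eq:EVI}. The choice $g=f$ gives $W^2(P_hf,f)\le h^2I(f)+o(h^2)$. The choice $g=P_hf$ gives the opposite inequality.

For $f,g$ at finite distance, two applications of \eqref{eq:EVI} give
\begin{align*}
e^{\lambda h}W^2(P_hf,P_hg)-W^2(f,P_hg)&\le2h\bigl(\cE(g)-\cE(f)\bigr)+o(h),\\
e^{\lambda h}W^2(f,P_hg)-W^2(f,g)&\le2h\bigl(\cE(f)-\cE(g)\bigr)+o(h).
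\end{align*}
So $e^{2\lambda t}W^2(P_tf,P_tg)$ has non-positive upper right derivative, and it is non-increasing. Now take $g=P_hf$, divide by $h^2$, and let $h\downarrow0$.
\end{proof}

\section{The harmonic-extension tensor is contracting}\label{sec:h}

We return to the setting of Section~\ref{sec:setting}. The difficulty in (G3) is that $\lambda$ must not depend on $f$, while the weight $\cU f$ can be arbitrarily close to a Poisson kernel. We therefore prove pointwise estimates.

\subsection{Kernel estimates}

Let $\varrho(z)=\operatorname{dist}(z,\Gamma)$. For small $y_0>0$ we use the collar coordinates $z=x-y\,n(x)$, with $x\in\Gamma$ and $0\le y\le y_0$. We write $\xi_y$ for the function $x\mapsto\xi(x-y\,n(x))$ on $\Gamma$, and $U_yf=(\cU f)_y$. Let $\Psi^m$ denote the pseudodifferential operators on $\Gamma$ with symbols in $S^m_{1,0}$. Kernels are taken with respect to $\omega$. We use three classical facts.

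\begin{enumerate}[label=(P\arabic*)]
\item The kernel $p(z,x')$ of $\cU$ is smooth on $\overline\Omega\times\Gamma$ away from $z=x'$, and
\[
c\,\varrho(z)|z-x'|^{-d}\le p(z,x')\le C\varrho(z)|z-x'|^{-d}.
\]
See \cite{Krantz} for the Laplacian and \cite{HS} for the comparison with other operators.
\item $A-a\sqrt{-\Delta_\Gamma}\in\Psi^0$. For integers $k,l\ge0$, the family $y^k\partial_y^lU_y$, $0\le y\le y_0$, is bounded in $\Psi^{l-k}$ \cite[Chapter~7, \S\S11--12]{Taylor}.
\item For $m\in\{0,1\}$, an operator $R\in\Psi^m$ maps $C^{m+1/2}$ to $C^{1/2}$. Off the diagonal its kernel satisfies $|R(x,x')|\le C|x-x'|^{1-d-m}$, uniformly on bounded subsets of $\Psi^m$ \cite[Chapter~7, \S2; Chapter~13, \S8]{Taylor}.
\end{enumerate}

Let $R$ be as in (P3). Let $\beta$ be smooth and vanish at $x$, together with its derivatives up to order $m$. Then
\begin{equation}\label{eq:rep}
R\beta(x)=\int_\Gamma R(x,x')\beta(x')\,\omega(\ed x').
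\end{equation}
Indeed, the integral converges absolutely, and the product of $\beta$ with a cut-off at scale $\varepsilon$ around $x$ has $C^{m+1/2}$ norm $O(\varepsilon^{1/2})$.

Off the diagonal the kernel of $A$ is $-N$, where $N(x,x')=a(x)\lim_{y\downarrow0}p(x-y\,n(x),x')/y$. By (P1),
\begin{equation}\label{eq:N}
c\,|x-x'|^{-d}\le N(x,x')\le C|x-x'|^{-d}.
\end{equation}

We also use the \emph{maximum principle}. Let $L$ be an elliptic pseudodifferential operator of positive order, self-adjoint and bounded below, with $L1=0$. Suppose that $Lf(x)\le0$ at every zero $x$ of a smooth $f\ge0$. Then $L$ is a Markov generator, because $e^{-tL}f+\varepsilon(1+t)$ cannot have a first zero.

By \eqref{eq:rep} and \eqref{eq:N} this applies to $A$. Ellipticity and the Sobolev embedding show that $\cV=C^\infty(\Gamma)$ and that $P_t$ has a smooth kernel, bounded by a power of $1/t$ for $t\le1$. By \eqref{eq:green}, $\ker A$ consists of the constants. Thus $A$ is smoothing.

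\subsection{Two pointwise inequalities}

The first lemma takes the place of Bochner's formula. For scalar functions, $B=A$ and the standard metric, it holds with $C=0$ and is the C\'ordoba--C\'ordoba inequality \cite{CC,CM}. The point is that this inequality survives any perturbation of order zero, although such perturbations need not be bounded on $L^\infty$.

\begin{lemma}[A nonlocal Bochner inequality]\label{lem:bochner}
Let $E$ be a real vector bundle over $\Gamma$, with metrics $(\cdot,\cdot)_y$ that are smooth in $(x,y)\in\Gamma\times[0,y_0]$. Let $B\in\Psi^1$ act on sections of $E$, with principal symbol equal to that of $A$ times the identity. Then there is $C$ such that, for all $y$ and all smooth sections $\eta$,
\[
2(\eta,B\eta)_y-A\bigl(|\eta|_y^2\bigr)\ge-C|\eta|_y^2\qquad\text{on }\Gamma .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $y$, and drop the index $y$. Consider the symmetric bilinear form
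\[
D(\eta,\eta')=\bigl[(\eta,B\eta')+(\eta',B\eta)-A\bigl((\eta,\eta')\bigr)\bigr](x).
\]
Fix finitely many smooth sections that span every fibre. Choose a linear combination $e$ of them with $e(x)=\eta(x)$ and with coefficients bounded by $C|\eta(x)|$. Put $\beta=\eta-e$, so that $\beta(x)=0$. Clearly $|D(e,e)|\le C|\eta(x)|^2$. By \eqref{eq:rep},
\[
D(\beta,\beta)=\int_\Gamma N(x,x')|\beta(x')|^2\,\omega(\ed x').
\]
Next, $D(e,\beta)=R\beta(x)$, where $R\beta=(e,B\beta)-A((e,\beta))$. The principal symbols cancel. So $R\in\Psi^0$, with seminorms $O(|\eta(x)|)$ uniformly in $x$ and $y$. By (P3), \eqref{eq:rep} and \eqref{eq:N},
\begin{align*}
|D(e,\beta)|&\le C|\eta(x)|\int_\Gamma|x-x'|^{1-d}|\beta(x')|\,\omega(\ed x')\\
&\le C|\eta(x)|\,D(\beta,\beta)^{1/2}\Bigl(\int_\Gamma|x-x'|^{2-d}\,\omega(\ed x')\Bigr)^{1/2}.
\end{align*}
The last integral is bounded, since $\Gamma$ has dimension $d-1$. Young's inequality now gives $D(\eta,\eta)\ge-C|\eta(x)|^2$.
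\end{proof}

The second lemma says that applying $A$ on each level of the collar almost commutes with harmonic extension. Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,y_0/2]$ and $\chi=0$ near $y_0$. Define $\hat A$ on $C^\infty(\overline\Omega)$ by
\[
(\hat A\xi)_y=\chi(y)\,A\xi_y\quad\text{in the collar},\qquad \hat A\xi=0\quad\text{elsewhere}.
\]

\begin{lemma}[Commutator with the harmonic extension]\label{lem:comm}
There is $C$ such that, for all smooth $f\ge0$,
\[
|\hat A\,\cU f-\cU Af|\le C\,\cU f\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Where $\varrho\ge y_0/2$, the kernel $p$ is smooth and bounded below. There the left-hand side is at most $C\int f\dd\omega\le C\,\cU f$.

For $y\le y_0/2$ the left-hand side is $|Z_yf|$, with $Z_y=AU_y-U_yA$. A commutator of scalar operators gains one order. By (P2), $y^k\partial_y^lZ_y$ is therefore bounded in $\Psi^{l-k}$. Since $Z_0=0$, the case $k=0$, $l=1$ shows that $Z_y/y$ is bounded in $\Psi^1$. By (P3),
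\[
|Z_y(x,x')|\le Cy\,|x-x'|^{-d}.
\]
The cases $l=0$, $k\in\{0,d\}$ bound the local symbols of $Z_y$ by $C(1+y|\zeta|)^{-d}$, and its smoothing remainders uniformly. Integration over $\zeta\in\R^{d-1}$ gives $|Z_y(x,x')|\le Cy^{1-d}$. The two bounds and (P1) yield
\[
|Z_y(x,x')|\le Cy\,(y+|x-x'|)^{-d}\le C\,p(x-y\,n(x),x').\qedhere
\]
\end{proof}

\subsection{The contraction estimate}

\begin{proposition}[Weighted energy estimate]\label{prop:main}
There is $\lambda\in\R$ such that for all $f\in\cD$ and $\xi\in C^\infty(\overline\Omega)$, with $u=\cU f$,
\begin{equation}\label{eq:main}
2\int_\Omega u\,\nabla\xi\cdot\nabla\hat A\xi\dd\pi-\int_\Omega\cU(Af)\,|\nabla\xi|^2\dd\pi
\ \ge\ 2\lambda\int_\Omega u\,|\nabla\xi|^2\dd\pi .
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\int_\Omega u|\nabla\xi|^2\dd\pi$. No constant below depends on $f$ or $\xi$. Since $\int f\dd\omega=1$, (P1) gives
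\begin{equation}\label{eq:ubounds}
u\ge c\varrho\ \text{ in }\Omega,\qquad u\le C\ \text{ on }\{\varrho\ge y_0/2\},\qquad\int_\Gamma u_y\dd\omega\le C .
\end{equation}

\emph{Step 1: the gradient of $\hat A\xi$.} Let $\ed$ be the exterior derivative on $\Gamma$, and let $\Pi$ be the projection onto locally constant functions. With the generalized inverse of the Laplacian, $S=(-\Delta_\Gamma)^{-1}\ed^*$ lies in $\Psi^{-1}$ and satisfies $S\ed=1-\Pi$. Choose $B_0\in\Psi^1$, acting on one-forms, with the scalar principal symbol of $A$. Then $\ed A-B_0\ed\in\Psi^1$. Hence
\[
B_1=B_0+(\ed A-B_0\ed)S
\]
has the same principal symbol as $B_0$, and $\ed A=B_1\ed+\ed A\Pi$. Let $B=A\oplus B_1$ on $E=\R\oplus T^*\Gamma$.

In the collar we represent $\nabla\xi$ by the section $\eta_y=(\partial_y\xi_y,\ed\xi_y)$ of $E$. We absorb $\pi$ and the Jacobian into smooth metrics on $E$, so that
\[
|\nabla\xi|^2\dd\pi=|\eta_y|_y^2\dd\omega\dd y .
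\]
The section that represents $\nabla\hat A\xi$ is
\[
\chi B\eta_y+r_y,\qquad r_y=\bigl(\chi'A\xi_y,\ \chi\,\ed A\Pi\xi_y\bigr).
\]

\emph{Step 2: the remainder.} We claim that
\begin{equation}\label{eq:remainder}
\int_0^{y_0}\!\!\int_\Gamma u_y|r_y|_y^2\dd\omega\dd y\le CK .
\end{equation}
Nothing changes if we add a constant to $\xi$. So assume that $\xi$ has mean zero on the smooth connected domain $\{\varrho>y_0\}$. We use the trace and Poincar\'e inequalities there, integrate along normals, and apply \eqref{eq:ubounds}:
\[
\|\xi_y\|_{L^1(\Gamma)}^2\le C\Bigl(\int_{\{\varrho>y\}}|\nabla\xi|\dd\pi\Bigr)^2
\le CK\int_{\{\varrho>y\}}\frac{\ed\pi}u\le CK\bigl(1+|\log y|\bigr).
\]
The operator $\ed A\Pi$ has a smooth kernel, so $|\ed A\Pi\xi_y|\le C\|\xi_y\|_{L^1}$. The last bound in \eqref{eq:ubounds} and the integrability of the logarithm now control the second component of $r_y$. On the support of $\chi'$ we have $c\le u\le C$. Together with $\|A\xi_y\|_{L^2}\le C(\|\ed\xi_y\|_{L^2}+\|\xi_y\|_{L^1})$, this controls the first component and proves \eqref{eq:remainder}.

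\emph{Step 3: conclusion.} We use, in this order, \eqref{eq:remainder}, Lemma~\ref{lem:bochner}, the symmetry of $A$, and Lemma~\ref{lem:comm}:
\begin{align*}
2\int_\Omega u\,\nabla\xi\cdot\nabla\hat A\xi\dd\pi
&\ge2\int_0^{y_0}\!\!\int_\Gamma\chi\,u_y\,(\eta_y,B\eta_y)_y\dd\omega\dd y-CK\\
&\ge\int_0^{y_0}\!\!\int_\Gamma\chi\,u_y\,A\bigl(|\eta_y|_y^2\bigr)\dd\omega\dd y-CK\\
&=\int_\Omega(\hat Au)\,|\nabla\xi|^2\dd\pi-CK
\ \ge\ \int_\Omega\cU(Af)\,|\nabla\xi|^2\dd\pi-CK .\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Result~\ref{res:1}]\label{thm:h}
Let $\lambda$ be as in Proposition~\ref{prop:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gh$ is a $\lambda$-contracting tensor for $\cH$.
\item Its length distance extends to a geodesic distance $W$ on $\cP(\Gamma)$ that induces the narrow topology, and $(P_t)$ is an $\EVI_\lambda$ flow of $\cH$ on $(\cP(\Gamma),W)$.
\item The metric derivative of a path is $\Gh_{f_s}(w_s)^{1/2}$. The metric slope of $\cH$ at $f\in\cD$ is $\skp{\log f,Af}^{1/2}$.
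\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:neumann},
\begin{equation}\label{eq:dual}
\Gh_f(w)=\max_{\xi\in H^1(\Omega)}\Bigl\{2\skp{Aw,\xi}-\int_\Omega\cU f\,|\nabla\xi|^2\dd\pi\Bigr\}.
\end{equation}
The maximizer $\xi_w$ is smooth on $\overline\Omega$ by elliptic regularity. If $f\ge c$, then $\cU f\ge c$, and \eqref{eq:green} gives (G1). Since $\cU f\,\nabla\log\cU f=\nabla\cU f$, we have $\xi_f=\log\cU f$, as observed in \cite{HPS}. This gives (G2).

Along $(P_tf,P_tw)$, the coefficient and the datum of \eqref{eq:neumann} are smooth in $t$. So is the solution, in $H^1(\Omega)/\R$. We may thus differentiate \eqref{eq:dual} with the maximizer $\xi=\xi_w$ held fixed:
\[
\frac{\ed}{\ed t}\Big|_{t=0}\Gh_{P_tf}(P_tw)=-2\skp{Aw,A(\xi|_\Gamma)}+\int_\Omega\cU(Af)\,|\nabla\xi|^2\dd\pi .
\]
The trace of $\hat A\xi$ is $A(\xi|_\Gamma)$. Testing \eqref{eq:neumann} with $\zeta=\hat A\xi$, we see that this derivative is minus the left-hand side of \eqref{eq:main}. It is therefore at most $-2\lambda\Gh_f(w)$. The semigroup property and Gronwall's lemma give (G3).

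(ii) For $\xi\in C^\infty(\overline\Omega)$ let $k_\xi(\mu)=\iint p(z,x')|\nabla\xi(z)|^2\,\pi(\ed z)\,\mu(\ed x')$. Since $p(z,x')\le C|z-x'|^{1-d}$, the function $k_\xi$ is bounded and narrowly continuous on $\cP(\Gamma)$. Along a path, \eqref{eq:neumann} gives
\begin{equation}\label{eq:test}
|\partial_s\skp{f_s,\xi}|\le k_\xi(f_s)^{1/2}\,\Gh_{f_s}(w_s)^{1/2}.
\end{equation}
Hence $|\int\xi\dd(\mu-\nu)|\le C_\xi W(\mu,\nu)$, and $W$ separates points. Proposition~\ref{prop:completion} applies.

(iii) The speed of a path is continuous, and it bounds the metric derivative from above. As $h\to0$, almost minimizing paths from $f_s$ to $f_{s+h}$ stay in arbitrarily small narrow neighbourhoods of $f_s$. So \eqref{eq:test} yields
\[
|\skp{Aw_s,\xi}|\le k_\xi(f_s)^{1/2}\liminf_{h\to0}\frac{W(f_s,f_{s+h})}{|h|}.
\]
The choice $\xi=\xi_{w_s}$ gives the lower bound.

By Lemma~\ref{lem:necessary}, $(\cH(f)-\cH(P_hf))/W(f,P_hf)\to I(f)^{1/2}$ if $I(f)>0$. So the slope is at least $I(f)^{1/2}$. Conversely, insert $W(P_tf,\nu)\ge W(f,\nu)-tI(f)^{1/2}-o(t)$ into \eqref{eq:EVI}, divide by $t$, and let $t\downarrow0$. This gives
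\[
\cH(f)-\cH(\nu)\le I(f)^{1/2}\,W(f,\nu)-\frac\lambda2W^2(f,\nu),
\]
so the slope is at most $I(f)^{1/2}$.
\end{proof}

\section{The square of the generator characterizes EVI flows}\label{sec:square}

\subsection{The cylinder tensor}

Let $L$ be a Markov generator. For $h>0$ let $\omega_h$ be the symmetric probability measure on $X\times X$ with $\iint\varphi(x)\psi(x')\dd\omega_h=\skp{\varphi,e^{-hL}\psi}$. Write $\delta w=w(x)-w(x')$. For a convex entropy let
\[
\theta(r,s)=\frac{\Phi'(r)-\Phi'(s)}{r-s},\qquad\theta(r,r)=\Phi''(r).
\]
For $\cH$ this is the reciprocal of the logarithmic mean, as in \cite{Maas,Mielke}.

\begin{lemma}[Weighted Dirichlet forms]\label{lem:Q}
Let $f\in D(L)$ with $0<c\le f\le C$. For $w,w'\in D(L)$ the limit
\[
Q_f(w,w')=\lim_{h\downarrow0}\frac1{2h}\iint\theta\bigl(f(x),f(x')\bigr)\,\delta w\,\delta w'\dd\omega_h
\]
exists. It satisfies $0\le Q_f(w)\le(\max_{[c,C]}\Phi'')\skp{w,Lw}$ and $Q_f(f,w)=\skp{\Phi'(f),Lw}$.
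\end{lemma}

\begin{proof}
The forms
\[
q_h(\varphi,\psi)=\frac1{2h}\iint\delta\varphi\,\delta\psi\dd\omega_h=\frac1h\skp{\varphi,\psi-e^{-hL}\psi}
\]
increase to the Dirichlet form of $L$ as $h\downarrow0$. The bounded elements of $D(L^{1/2})$ form an algebra, which is dense in $D(L^{1/2})$. For $\varphi,\psi,w$ in this algebra, expanding $(\delta w)^2$ gives
\begin{equation}\label{eq:poly}
\frac1{2h}\iint\varphi(x)\psi(x')(\delta w)^2\dd\omega_h
=q_h(\varphi w,\psi w)-\tfrac12q_h(\varphi w^2,\psi)-\tfrac12q_h(\varphi,\psi w^2).
\end{equation}
So the limit with $w'=w$ exists if $w$ is bounded and $\theta$ is replaced by a polynomial. The expression under the limit is bounded by $\max|\theta|\,\|L^{1/2}w\|_2^2$, uniformly in $h$. By the Weierstrass theorem, density and polarization, the limit exists in general and obeys the stated bound. The last identity follows from $\theta(f(x),f(x'))\,\delta f=\delta(\Phi'(f))$.
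\end{proof}

For $L=-\dv(M\nabla\,\cdot\,)$, formula \eqref{eq:poly} and the product rule give $Q_f(w)=\int\Phi''(f)\,M\nabla w\cdot\nabla w\dd\omega$.

Now assume that $A$ and $L=A^2-2\lambda A$ are Markov generators. In this subsection we write $f_y=P_yf$ and $w_y=P_yw$. The \emph{cylinder tensor} is
\begin{equation}\label{eq:Gc}
\Gc_f(w,w')=\int_0^\infty e^{2\lambda y}\Bigl[\int_X\Phi''(f_y)\,Aw_y\,Aw'_y\dd\omega+Q_{f_y}(w_y,w'_y)\Bigr]\dd y .
\end{equation}

\begin{theorem}[Result~\ref{res:2}, sufficiency]\label{thm:c}
The tensor $\Gc$ is $\lambda$-contracting for $\cE$, and $W_{\Gc}$ separates points of $\cD$. Hence $(P_t)$ is an $\EVI_\lambda$ flow of $\cE$. If $A$ is smoothing and $\cE=\cH$, then all conclusions of Proposition~\ref{prop:completion} hold on $\cP(X)$.
\end{theorem}

\begin{proof}
Let $c\le f\le C$ and $m=\max_{[c,C]}\Phi''$. The functions $f_y$ obey the same bounds. On such densities the approximations in Lemma~\ref{lem:Q} are continuous in $(f,w)$, so $\Gc$ is Borel.

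Since $L\ge0$, every $r>0$ in the spectrum of $A$ satisfies $r\ge2\lambda$. In particular $r>\lambda$, and
\[
\int_0^\infty e^{2\lambda y}e^{-2ry}\bigl(r^2+(r^2-2\lambda r)\bigr)\dd y=r .
\]
By the spectral theorem and Lemma~\ref{lem:Q}, $\Gc_f(w)\le m\skp{w,Aw}$. This is (G1).

For (G2) we compute
\[
-\frac{\ed}{\ed y}\Bigl(e^{2\lambda y}\skp{\Phi'(f_y),Aw_y}\Bigr)
=e^{2\lambda y}\Bigl[\int_X\Phi''(f_y)\,Af_y\,Aw_y\dd\omega+\skp{\Phi'(f_y),Lw_y}\Bigr].
\]
By Lemma~\ref{lem:Q}, the right-hand side is the integrand of $\Gc_f(f,w)$. It remains to check that there is no contribution from $y=\infty$. The form of $A$ is a Dirichlet form and $\Phi'$ is $m$-Lipschitz on $[c,C]$. Therefore
\[
e^{2\lambda y}\,|\skp{\Phi'(f_y),Aw_y}|\le m\,\|e^{\lambda y}A^{1/2}P_yf\|_2\,\|e^{\lambda y}A^{1/2}P_yw\|_2 .
\]
This tends to zero by dominated convergence in the spectral representation, again because $r>\lambda$.

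The semigroup acts on \eqref{eq:Gc} as a shift in $y$. So $e^{2\lambda t}\Gc_{P_tf}(P_tw)$ is the integral of the same non-negative function as $\Gc_f(w)$, taken only over $(t,\infty)$. This is (G3).

To separate points, let $\Theta'=\sqrt{\Phi''}$. Along a path, the curve $s\mapsto(\Theta(P_yf_s))_{0<y<1}$ has speed at most $\Gc_{f_s}(w_s)^{1/2}$ in $L^2(e^{2\lambda y}\ed y\,\ed\omega)$. Hence
\[
W_{\Gc}^2(f,g)\ge\int_0^1e^{2\lambda y}\,\|\Theta(P_yf)-\Theta(P_yg)\|_2^2\dd y ,
\]
which is positive if $f\ne g$. For $\cH$ we have $\Theta(r)=2\sqrt r$. If $A$ is smoothing, the inequality passes to measures by Fatou's lemma, so the extension also separates points. Now apply Propositions~\ref{prop:EVI} and~\ref{prop:completion}.
\end{proof}

\subsection{The optimal constant}

\begin{proposition}[The square of the DtN operator]\label{prop:lstar}
Let $A$ be the DtN operator. Then $|N_2|\le CN$, so $\lambda_*$ in \eqref{eq:lstar} is finite. The operator $L=A^2-2\lambda A$ is a Markov generator if and only if $\lambda\le\lambda_*$.
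\end{proposition}

\begin{proof}
By (P2), $A^2+a^2\Delta_\Gamma\in\Psi^1$. Off the diagonal the kernel of this operator is $N_2$. So (P3) and \eqref{eq:N} give $|N_2|\le CN$. At a zero $x$ of a smooth $f\ge0$, formula \eqref{eq:rep} gives
\[
Lf(x)=-a(x)^2\Delta_\Gamma f(x)+\int_\Gamma(N_2+2\lambda N)(x,x')f(x')\,\omega(\ed x').
\]
If $\lambda\le\lambda_*$, both terms are non-positive, and the maximum principle applies. Conversely, a Markov generator satisfies $\skp{Lf,g}\le0$ for smooth $f,g\ge0$ with disjoint supports. This forces $N_2+2\lambda N\le0$.
\end{proof}

\begin{theorem}[Result~\ref{res:2}, necessity]\label{thm:converse}
Let $A$ be a Markov generator on a finite set, or the DtN operator. Suppose that for every convex entropy there is a distance on $\cD$ for which $(P_t)$ is an $\EVI_\lambda$ flow. Then $L=A^2-2\lambda A$ is a Markov generator.
\end{theorem}

\begin{proof}
\emph{Step 1: negative parts.} For $h\in\cV$ put $\psi(t)=\int(P_th)^-\dd\omega$. For small $\varepsilon>0$ and a suitable constant $k$, the function $f=k+\varepsilon h$ lies in $\cD$. The function $r\mapsto(r-k)^-$ is a locally uniform limit of smooth $\Phi$ with $\Phi''>0$. By Lemma~\ref{lem:necessary}, $\psi$ is thus a convex function of $\tau$.

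Suppose that for some set $F$,
\begin{equation}\label{eq:F}
\psi(t)=-\int_FP_th\dd\omega+o(t^2)\qquad(t\downarrow0).
\end{equation}
We have $P_th=h-tAh+\frac12t^2A^2h+O(t^3)$ uniformly, and $t=\tau+\lambda\tau^2+O(\tau^3)$. The coefficient of $\tau^2$ in $\psi$ is therefore $-\frac12\int_FLh\dd\omega$. By convexity,
\begin{equation}\label{eq:sign}
\int_FLh\dd\omega\le0 .
\end{equation}

\emph{Step 2: finite sets.} Let $x\ne x'$ be points of positive mass. The function $h=1_{\{x\}}+\varepsilon(1-2\cdot1_{\{x'\}})$ has no zeros, and \eqref{eq:F} holds with $F=\{x'\}$. Letting $\varepsilon\to0$ in \eqref{eq:sign} shows that the off-diagonal entries of $L$ are non-positive. Since $L1=0$, the operator $L$ is a Markov generator.

\emph{Step 3: test functions for the DtN operator.} Let $V,V'\subset\Gamma$ be disjoint small closed geodesic balls. Let $\varphi\ge0$ be smooth with $\{\varphi>0\}=\operatorname{int}V'$. Write $Ng(x)=\int N(x,x')g(x')\,\omega(\ed x')$. By \eqref{eq:rep}, $Ng=-Ag$ on the zero set of a smooth $g\ge0$.

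We claim that for every small $\varepsilon>0$ there is a smooth $g$, with $0\le g\le\varepsilon$ and $\{g>0\}=\operatorname{int}V$, such that $h=\varphi-g$ satisfies
\begin{equation}\label{eq:plateau}
Ah>0\ \text{ on }\partial V,\qquad Ah<0\ \text{ on }\partial V',\qquad\omega(\{h=0,\ Ah=0\})=0 .
\end{equation}
On $\{h=0\}$ we have $Ah=Ng-N\varphi$. By \eqref{eq:N}, $N1_V=\infty$ on $\partial V$. Let $g$ increase to $\frac\varepsilon21_{\operatorname{int}V}$ along a sequence. By Dini's theorem the first condition eventually holds. The second holds for small $\varepsilon$, because $Ng\le C\varepsilon$ on $\partial V'$. Finally, the sets $\{h=0,\ bNg=N\varphi\}$, $1<b<2$, are pairwise disjoint. So one of them is null, and we replace $g$ by the corresponding $bg$. This proves the claim.

Let $F=\{h<0\}\cup\{h=0,\ Ah>0\}$, and note that $F\supset V$. Recall that $P_th=h-tAh+O(t^2)$ uniformly. By the first two conditions in \eqref{eq:plateau} and compactness, $P_th<0$ on $V$ and $P_th>0$ on $V'$ for small $t>0$. On $\{h=0\}$ the signs of $P_th$ and $-Ah$ can differ only where $|Ah|\le Ct$, and there $|P_th|\le Ct^2$. By the third condition, the measure of this set tends to zero with $t$. So \eqref{eq:F} holds.

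\emph{Step 4: the limit $\varepsilon\to0$.} Off $V$ we have $|Lg|\le C\,Ng$ by Proposition~\ref{prop:lstar}. Since $\int Lg\dd\omega=0$, inequality \eqref{eq:sign} gives
\[
\int_FL\varphi\dd\omega\le\int_FLg\dd\omega=-\int_{\Gamma\setminus F}Lg\dd\omega\le C\int_{\Gamma\setminus F}Ng\dd\omega .
\]
On $\Gamma\setminus F$ the function $Ng$ is bounded uniformly in $\varepsilon$. Indeed, it is $O(\varepsilon)$ on $V'$, and elsewhere it is at most $N\varphi=-A\varphi$. Moreover $Ng\le\varepsilon N1_V\to0$ pointwise off $V$. Hence the right-hand side tends to zero, and $1_F\to1_V$ pointwise. We obtain $\int_VL\varphi\dd\omega\le0$. Shrinking $V$ and $V'$ to points gives $N_2+2\lambda N\le0$, and Proposition~\ref{prop:lstar} concludes the proof.
\end{proof}

\subsection{Fractional powers}

For $0<\alpha\le1$ let $(S_t)$ be the $\alpha$-stable subordinator, so that $\mathbb E\,e^{-rS_t}=e^{-tr^\alpha}$. If $L$ is a Markov generator, then so is $L^\alpha$, by Bochner's formula $e^{-tL^\alpha}=\mathbb E\,e^{-S_tL}$.

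\begin{theorem}[Result~\ref{res:3}]\label{thm:powers}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $L$ be a Markov generator and $0<\alpha\le1/2$. Then Theorem~\ref{thm:c} applies to $A=L^\alpha$ with $\lambda=0$. If $L$ is smoothing, so is $A$.
\item Let $1/2<\alpha\le1$ and $\lambda\in\R$. There is an irreducible Markov generator $L$ on three points such that $e^{-tL^\alpha}$ is not an $\EVI_\lambda$ flow of $\cH$ for any distance on $\cD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operator $A^2=L^{2\alpha}$ is a Markov generator. The variable $S_t$ has the law of $t^{1/\alpha}S_1$, and all negative moments of $S_1$ are finite. So the kernel bound, the continuity of the kernel and the strong continuity pass from $e^{-tL}$ to $e^{-tA}$. Also $\ker A=\ker L$.

(ii) Consider the chain on $\{0,1,2\}$ with jump rates
\[
2\to1:\ 1,\qquad1\to0:\ 1,\qquad0\to1:\ e^{-b},\qquad1\to2:\ 1/b ,
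\]
where $b$ is large. It is reversible for $\omega\propto(1,e^{-b},e^{-b}/b)$. Therefore $\cH(\mu)=b\,\mu(\{1,2\})+O(\log b)$, uniformly in $\mu$. Let $L_b$ be the corresponding Markov generator, and let $\mu_t$ be the evolution under $e^{-tL_b^\alpha}$ of the point mass at $2$.

As $b\to\infty$ the upward rates vanish. The limiting chain, started at $2$, lies in $\{1,2\}$ at time $s$ with probability $(1+s)e^{-s}$. By dominated convergence,
\[
\lim_{b\to\infty}\frac{\cH(\mu_t)}b=\mathbb E\bigl[(1+S_t)e^{-S_t}\bigr]=(1+\alpha t)\,e^{-t}.
\]
The second derivative of the limit is $(1-2\alpha+\alpha t)e^{-t}$. It is negative for small $t$, because $\alpha>1/2$. So for large $b$ the function $t\mapsto\cH(\mu_t)$ is not convex on $(0,\infty)$. Hence there is $f\in\cD$ with $\frac{\ed}{\ed t}\big|_{t=0}\log I(P_tf)>0$. Replacing $L_b$ by $k^{1/\alpha}L_b$ multiplies this derivative by $k$. For large $k$ it exceeds $-2\lambda$, which Lemma~\ref{lem:necessary} excludes for an $\EVI_\lambda$ flow.
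\end{proof}

\section{Discussion}

\subsection*{Strand 1: Why no curvature is needed}

Let $L=-\dv(M\nabla\,\cdot\,)$ and $A=\sqrt L$. Write $\bar f$ and $\bar w$ for the harmonic extensions of $f$ and $w$ to $X\times(0,\infty)$. The cylinder tensor of $\cH$ is the Benamou--Brenier action
\[
\Gc_f(w)=\int_0^\infty\!\!\int_X\frac{(\partial_y\bar w)^2+M\nabla\bar w\cdot\nabla\bar w}{\bar f}\dd\omega\dd y .
\]
The mobility is the same as in \eqref{eq:Gh}. But the flux is the gradient of a harmonic function, in the spirit of Dacorogna and Moser \cite{DM}, instead of the cheapest divergence-free field. With this choice, the evolution for time $t$ removes the layer $0<y<t$ from the integral. No derivative is ever commuted with $L$.

For $\cH$, both $\Gh_f(w)$ and $\Gc_f(w)$ are jointly convex in $(f,w)$, as the classical action is. This follows from \eqref{eq:dual} and from the concavity of the logarithmic mean, respectively.

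The convexity of $t\mapsto\int\Phi(e^{-t\sqrt L}f)\dd\omega$ along a single trajectory is the classical subharmonicity behind Littlewood--Paley theory \cite{Stein}. Theorem~\ref{thm:c} turns it into convexity in all directions. For $\alpha=1$, chains with non-convex entropy decay were already known \cite{CDP}. Theorem~\ref{thm:powers} shows that they appear as soon as $\alpha>1/2$.

\subsection*{Strand 2: A jump process with explicit constants}

The number $\lambda_*$ is optimal for all entropies together. A single entropy can do better.

\begin{proposition}[The ball]
Let $\Omega$ be the unit ball, with $\pi$ and $\omega$ equal to the same constant. Then $\lambda_*=-(d-2)/2$. For the distance of the cylinder tensor of $\cH$ built with $\lambda_*$, the DtN semigroup is an $\EVI_1$ flow of $\cH$ on $\cP(\Gamma)$. No distance gives a constant larger than $1$.
\end{proposition}

\begin{proof}
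The operator $A$ multiplies spherical harmonics of degree $k$ by $k$. So $P_yf(x)=\cU f(e^{-y}x)$ and $A^2+(d-2)A=-\Delta_\Gamma$. Hence $N_2=(d-2)N$, which gives $\lambda_*$. The substitution $r=e^{-y}$ in \eqref{eq:Gc} yields
\[
\Gc_f(w)=\int_0^1r^{d-1}m(r)\dd r,\qquad m(r)=\int_\Gamma\frac{|\nabla\cU w|^2}{\cU f}(rx)\,\omega(\ed x).
\]
The function $|\nabla\cU w|^2/\cU f$ is a convex function of harmonic functions, hence subharmonic. So $m$ is non-decreasing, and
\[
\Gc_{P_tf}(P_tw)=e^{-2t}\int_0^1r^{d-1}m(e^{-t}r)\dd r\le e^{-2t}\,\Gc_f(w).
\]
Thus $\Gc$ is $1$-contracting, and Proposition~\ref{prop:completion} applies. For $f=1+\varepsilon x_1$ we have $I(P_tf)/I(f)\to e^{-2t}$ as $\varepsilon\to0$. By Lemma~\ref{lem:necessary}, no larger constant is possible.
\end{proof}

\subsection*{Strand 3: The quadratic structure and EDP limits}

The bulk--boundary system of \cite[Section~2]{HPS} cannot have $\cL_T$ as its EDP limit. This holds for every choice of dissipation potentials $\mathcal R^\varepsilon$ that produces the fluxes of that system from its entropy.

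To see this, fix $f\in\cD$ and put $u=(\cU\sqrt f)^2$. At the state $(\varepsilon u\pi,f\omega)$, the bulk and exchange forces are $(-\nabla\log u,0)$, and the fluxes are $(-\pi\nabla u,0)$. Since $\mathcal R^\varepsilon\ge0$, the Fenchel identity bounds the dual potential at this force by
\[
\int_\Omega\frac{|\nabla u|^2}u\dd\pi=4\skp{\sqrt f,A\sqrt f}.
\]
The constant curve at this state, with zero flux, thus has energy-dissipation functional at most $4T\skp{\sqrt f,A\sqrt f}$ for every $\varepsilon$. Its limit is the constant curve $f$, and $\cL_T(f)=\frac T2\int_\Omega|\nabla\cU f|^2/\cU f\dd\pi$.

Now let $\sqrt f$ be proportional to $\varphi+r$, where $\varphi\ge0$ is smooth, not identically zero, and vanishes on an open set. As $r\downarrow0$, the quantity $\skp{\sqrt f,A\sqrt f}$ stays bounded. Near that open set, $\cU(\varphi^2)$ vanishes linearly with non-zero gradient, by Hopf's lemma. So $\cL_T(f)\to\infty$ by Fatou's lemma. The lower limit inequality therefore fails for small $r$.

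\subsection*{What remains open}

\begin{enumerate}[label=(\alph*)]
\item \emph{Regularity and constants.} We have not proved Result~\ref{res:1} for the weights $\log\pi\in C^1$ and $\log\omega\in C$ of \cite{HPS}. Its constant is not explicit, and we do not know when it is positive.
\item \emph{The general converse.} Theorem~\ref{thm:converse} covers finite chains and DtN operators. We do not know whether (b) implies (a) in Result~\ref{res:2} for every Markov generator.
\end{enumerate}

\end{document}
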